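\documentclass[12pt]{amsart}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}

\title[Finiteness of Kobayashi isometries]{Finiteness of Kobayashi isometries of compact hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32F45, 32Q45, 32G05, 53C55}
\keywords{Kobayashi distance, compact hyperbolic manifold, isometry group, orthogonal complex structure}

\begin{document}

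\begin{abstract}
We study the isometries of the Kobayashi distance on compact hyperbolic complex manifolds of arbitrary dimension $n$, with no regularity assumption on the maps. We first prove that the isometry group is always finite. We then prove that the distance determines the complex structure locally in moduli, and that it is induced by at most $2^{b_n-1}$ complex structures of positive geometric genus, where $b_n$ is the middle Betti number.
\end{abstract}

\maketitle

\section{Introduction}

The Kobayashi distance $d^K_X$ of a complex manifold $X$ is built from the complex structure alone, so every biholomorphism preserves it. When $X$ is compact and hyperbolic, $\Aut(X)$ is therefore a closed subgroup of the compact group $\Isom(X)$ of all distance preserving bijections of $(X,d^K_X)$. This is the starting point of Kobayashi's proof that $\Aut(X)$ is finite (\cite[\S5.4]{K98}). That proof does not say how much larger $\Isom(X)$ can be.

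The general problem is to decide how much of the complex structure the metric space remembers. It has been conjectured that a Kobayashi isometry is holomorphic or anti-holomorphic unless the manifolds are products (see the discussion in \cite{CZ24}). For compact manifolds one thus expects two finiteness statements: the isometry group should be finite, and only finitely many manifolds should share the same metric space. To our knowledge neither was known in any dimension $n\geq 2$. In this paper we prove the first statement in general, and the second for manifolds of positive geometric genus.

Earlier work concerns domains and other spaces with a well understood metric. Seshadri--Verma \cite{SV06} treated isometries of strongly pseudoconvex domains that are $C^1$ up to the boundary, and Kim--Krantz \cite{KK08} studied the compactness of the isometry groups of such domains. Isometries were shown to be holomorphic or anti-holomorphic by Gaussier--Seshadri \cite{GS13} for strongly convex domains, by Antonakoudis \cite{A17} for Teichm\"uller spaces, and by Chavan--Zwonek \cite{CZ24} and Edigarian \cite{E26} for the domain $\{|z_1|+|z_2|<1\}$. For bounded symmetric domains see Lemmens--Walsh \cite{LW25} and the references there.

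These proofs use a boundary at infinity or a large supply of complex geodesics. Neither is available on a general compact hyperbolic manifold, whose Kobayashi metric is known to be continuous but cannot be computed. We use instead the positivity of the canonical bundle $K_X$. Throughout, manifolds are connected and of positive dimension, and an \emph{isometry} is a distance preserving bijection.

\begin{theorem}\label{finite}
Let $X$ be a compact hyperbolic manifold. Then $\Isom(X)$ is finite.
\end{theorem}

For isometries between different manifolds, we have a local statement and a global one.

\begin{theorem}\label{local}
Let $\{X_t\}$ be a holomorphic family of compact complex manifolds over a reduced complex space, and let $X_0$ be a hyperbolic fiber. For $t$ close to $0$, the fiber $X_t$ is Kobayashi isometric to $X_0$ only if it is biholomorphic to $X_0$. Moreover, a compact hyperbolic manifold is Kobayashi isometric to at most countably many complex manifolds, up to biholomorphism.
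\end{theorem}

Let $p_g(Y)=\dim H^0(Y,K_Y)$ denote the geometric genus.

\begin{theorem}\label{global}
Let $X$ be a compact hyperbolic manifold of dimension $n$. Then
$$
\sum_Y\, [\Isom(Y):\Aut(Y)]\leq 2^{\,b_n(X)-1},
$$
where $Y$ runs over the biholomorphism classes of hyperbolic manifolds that are Kobayashi isometric to $X$ and satisfy $p_g(Y)>0$. An isometry $f\colon X\to Y$ onto such a manifold is holomorphic if and only if it pulls back the cohomology class of some nonzero holomorphic $n$-form to the class of a holomorphic $n$-form.
\end{theorem}

In particular, when $p_g>0$, an isometry that is homotopic to a biholomorphism is a biholomorphism.

\begin{corollary}\label{ci}
A hyperbolic smooth complete intersection $X$ of dimension $n$ in projective space is Kobayashi isometric to only finitely many smooth complete intersections, up to biholomorphism, and $\Isom(X)$ acts faithfully on $H^n(X,\C)$.
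\end{corollary}

Theorem \ref{finite} is a special case of a result on arbitrary metrics.

\begin{theorem}\label{finsler}
Let $X$ be a compact complex manifold with pseudoeffective canonical bundle, and let $F$ be a continuous complex Finsler metric on $X$. Then the holomorphic isometries form a subgroup of finite index in the isometry group of $(X,d_F)$.
\end{theorem}

For K\"ahler metrics this amounts to the classical fact that Killing fields are holomorphic (\cite{L58}), which Moroianu--Pilca \cite{MP21} extended to most locally conformally K\"ahler metrics. Theorem \ref{finsler} imposes no differential condition on the metric. In dimension two, related restrictions on metrics with two orthogonal complex structures were found by Apostolov--Gauduchon--Grantcharov \cite{AGG99}.

Theorems \ref{finite}--\ref{global} use the ampleness of the canonical bundle of a compact hyperbolic manifold, proved in the recent preprints \cite{O26, QT26} (Theorem \ref{ample} below). Nothing else is taken from these preprints. Thus the three theorems are independent of them for manifolds whose canonical bundle is known to be ample. Theorem \ref{finite} is also independent of them for all projective $X$, since $K_X$ is then nef by Mori's theorem \cite{M82}.

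We do not prove the conjecture itself, and we do not know whether ``countably many'' in Theorem \ref{local} can be replaced by ``finitely many'' when $p_g=0$ is allowed. The bound in Theorem \ref{global} cannot be replaced by an absolute constant. Indeed, on a product of $n$ hyperbolic curves the Kobayashi distance is the maximum of the distances of the factors, so conjugating factors gives $2^n$ complex structures with the same distance. The hypothesis on $K_X$ cannot be dropped from Theorem \ref{finsler}: the group $SO(4)$ acts isometrically on the Hopf surface $(\C^2\setminus\{0\})/(z\sim 2z)$ with the metric $|dz|^2/|z|^2$, and only $U(2)$ acts holomorphically.

\section{Preliminaries}

\subsection{The Kobayashi metric on compact manifolds}
Let $X$ be a compact complex manifold with complex structure $J$. We identify a real tangent vector with its $(1,0)$-part. A \emph{continuous complex Finsler metric} is a continuous function $F\colon TX\to[0,\infty)$, positive off the zero section, such that $F(x;\lambda v)=|\lambda|F(x;v)$ for $\lambda\in\C$. Let $d_F$ be its length distance. If $X$ is hyperbolic, then the Kobayashi--Royden metric $k_X$ is such a metric and its length distance is $d^K_X$ (\cite{R71}). In this case $\Aut(X)$ is finite, so $X$ has no nonzero holomorphic vector field.

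\begin{lemma}\label{BL}
To each $(X,F)$ one can attach a continuous Hermitian metric $g_F$ so that every isometry $f\colon(X,d_F)\to(Y,d_{F'})$ is bi-Lipschitz and satisfies $f^*g_{F'}=g_F$ almost everywhere.
\end{lemma}

\begin{proof}
Let $D_x\subset T_xX$ be the convex hull of $\{v:F(x;v)\leq1\}$, and let $\widehat F(x;\cdot)$ be the norm with unit ball $D_x$. In a chart around $x$, the ratio $F(y;v)/F(x;v)$ tends to $1$ as $y\to x$, uniformly in $v\ne0$. The length distance of the translation invariant metric $F(x;\cdot)$ is given by the norm $\widehat F(x;\cdot)$. Hence
$$d_F(x,x+v)=\widehat F(x;v)+o(|v|).$$
Since $d_F$ is comparable to a Riemannian distance, $f$ is bi-Lipschitz. In particular $\dim X=\dim Y$, and $f$ is differentiable almost everywhere. At each point of differentiability we get $df_x(D_x)=D_{f(x)}$. Define $g_F$ by its dual inner product
$$
g_F^*(\xi,\eta)=\frac1{\vol D_x}\int_{D_x}\xi(v)\eta(v)\,dv .
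$$
Up to a constant this is the Binet--Legendre metric (\cite{MT12}). It is continuous and natural under real linear isomorphisms, and it is Hermitian because $JD_x=D_x$.
\end{proof}

\begin{definition}
Let $g$ be a continuous Hermitian metric on $X$. A bi-Lipschitz homeomorphism $f$ from $X$ onto an almost complex manifold $(Y,J')$ is \emph{$g$-compatible} if $df^{-1}\circ J'\circ df$ is $g$-orthogonal almost everywhere.
\end{definition}

By Lemma \ref{BL}, isometries are $g_F$-compatible. A $g$-compatible map followed by a biholomorphism is again $g$-compatible.

\subsection{Canonical bundles and deformations}\label{deform}
The bundle $K_X$ is \emph{pseudoeffective} if $X$ carries a measure $\nu$ that has the form $e^\psi d\lambda$ in every holomorphic chart, where $\psi\not\equiv-\infty$ is plurisubharmonic and $d\lambda$ is the Lebesgue measure. The density $e^\psi$ is locally bounded and positive almost everywhere. If $K_X$ is ample, then by the Aubin--Yau theorem (\cite{Au78, Y78}) there is a K\"ahler metric $\omega$ such that $\psi=\log\det(\omega_{a\bar b})$ satisfies $\psi_{a\bar b}=\omega_{a\bar b}$. In that case we always take this $\psi$.

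The following theorem was proved in \cite{O26} for K\"ahler manifolds and in \cite[Theorem A]{QT26} in general; see also \cite{LSWZ26}.

\begin{theorem}\label{ample}
A compact hyperbolic manifold is projective and has ample canonical bundle.
\end{theorem}

For a small $T^{1,0}X$-valued $(0,1)$-form $\varphi=(\varphi^a_{\bar b})$, let $J_\varphi$ be the almost complex structure whose $(1,0)$-forms are spanned by $dz^a+\sum_b\varphi^a_{\bar b}d\bar z^b$. Suppose $K_X$ is ample, and let $\mathbb H$ be the finite dimensional space of $\omega$-harmonic $T^{1,0}X$-valued $(0,1)$-forms. By Kuranishi's theorem \cite{Ku65}, there are an analytic subset $S\ni0$ of a ball in $\mathbb H$ and smooth forms
\begin{equation}\label{kur}
\varphi(s)=s+O(|s|^2)\quad\text{in the $C^0$-norm}
\end{equation}
such that the manifolds $X(s)=(X,J_{\varphi(s)})$, $s\in S$, form a holomorphic family that is complete at $0$. Completeness means that every deformation of $X$ is locally a pull-back of this family.

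If $X$ is hyperbolic, then so are its small deformations (Brody \cite{B78}), and the Kobayashi--Royden metric of the fibers is jointly continuous in the parameter and the tangent vector (Wright \cite{W77}). We apply this over $S$, or over a resolution of $S$ if $S$ is singular, and obtain
\begin{equation}\label{cont}
d^K_{X(s)}(x,y)\big/d^K_X(x,y)\longrightarrow1\quad\text{as } s\to0,\text{ uniformly in }x\neq y.
\end{equation}

\subsection{Forms of middle degree}\label{middle}
Let $g$ be a continuous Hermitian metric on $X$ and let $n=\dim X$. Define an operator $\tau$ on complex $n$-forms by
$$i^{n^2}\alpha\wedge\bar\beta=\langle\tau\alpha,\beta\rangle_g\vol_g.$$
It is a constant multiple of the Hodge star and a unitary involution, and it fixes the $(n,0)$-forms. Let $\mathcal H^\pm(X)$ be the space of $L^2$ $n$-forms $\alpha$ that are closed as currents and satisfy $\tau\alpha=\pm\alpha$. Then
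$$H^0(X,K_X)\subset\mathcal H^+(X).$$
The use of such spaces for rough metrics is familiar from \cite{DS89}.

A closed $L^2$ form is the sum of a smooth closed form and an $L^2$-limit of smooth exact forms. So it has a de Rham class, and
$$Q(\alpha,\beta)=i^{n^2}\int_X\alpha\wedge\bar\beta$$
depends only on the classes of $\alpha$ and $\beta$. The spaces $\mathcal H^+$ and $\mathcal H^-$ are $Q$-orthogonal, and $Q(\alpha,\alpha)=\pm\|\alpha\|^2_{L^2}$ on $\mathcal H^\pm$. Hence
\begin{equation}\label{inj}
\mathcal H^+(X)\oplus\mathcal H^-(X)\longrightarrow H^n(X,\C)\quad\text{is injective.}
\end{equation}
Let $P^\pm(X)\subset\mathcal H^\pm(X)$ be the cone of forms that are decomposable, i.e.\ wedge products of $n$ complex covectors, at almost every point. It is the common zero set of a family of quadratic forms on $\mathcal H^\pm(X)$, namely the integrals of the Pl\"ucker relations over measurable subsets of charts.

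A bi-Lipschitz homeomorphism $f\colon X\to Y$ pulls back closed $L^2$ forms to closed $L^2$ forms and induces the usual map on cohomology, as one sees by smooth approximation. If $f$ preserves the Hermitian metrics almost everywhere, then $f^*$ is a linear isomorphism of $\mathcal H^+(Y)$ onto $\mathcal H^\pm(X)$ that carries $P^+(Y)$ onto $P^\pm(X)$. Here the sign is that of the degree of $f$.

\section{Compatible maps near the identity}

In this section we linearize $g$-compatible maps at the identity and solve the linear problem. The maps are only Lipschitz and converge only uniformly, so we need an a priori estimate. We obtain it from a null Lagrangian, a device that is standard in the stability theory of conformal maps (see \cite{Re94}).

For a real linear map $Tv=Av+B\bar v$ of $\C^n$, put
$$
N(T)=\det\nolimits_{\mathbb R}T-2\operatorname{Re}\det A+1 .
$$
For a Hermitian inner product $g$, let $G=(g^{a\bar b})$, where $g^{a\bar b}=g^*(dz^a,d\bar z^b)$ and $g^*$ is extended complex bilinearly.

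\begin{lemma}\label{linalg}
Suppose that $|v|_g$ and $|Tv|$ lie between $\Lambda^{-1}|v|$ and $\Lambda|v|$ for all $v$, that $\det_{\mathbb R}T>0$, and that $T^{-1}JT$ is $g$-orthogonal. Then
\begin{equation}\label{isotropic}
AGB^t+BG^tA^t=0,
\end{equation}
and $N(T)\geq c|B|^2$ with $c=c(n,\Lambda)>0$.
\end{lemma}

\begin{proof}
The forms $T^*dz^a$ are of type $(1,0)$ for a $g$-orthogonal complex structure. So $g^*(T^*dz^a,T^*dz^b)=0$, which is \eqref{isotropic}.

Since $N(T)=\det_{\mathbb R}T-|\det A|^2+|\det A-1|^2$ and $\det_{\mathbb R}T\geq\Lambda^{-2n}$, it remains to prove
$$|\det A|^2\leq(1-c|B|^2)\det\nolimits_{\mathbb R}T.$$
Composing $T$ on the right with a complex linear map, we may assume that $g$ is Euclidean. The inner product $\langle T^{-1}\cdot,T^{-1}\cdot\rangle$ is then $J$-invariant. Hence $T=LR$ with $L\in GL(n,\C)$ and $R\in SO(2n)$. Write $Rv=A_0v+B_0\bar v$. The complex linear part of the equation $RR^t=I$ is $A_0A_0^*+B_0B_0^*=I$. Therefore
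$$
|\det A|^2=|\det L|^2\det(I-B_0B_0^*)\leq(1-\|B_0\|^2)\det\nolimits_{\mathbb R}T .
$$
Finally $\|B\|=\|LB_0\|\leq\|T\|\,\|B_0\|$.
\end{proof}

\begin{lemma}\label{cacc}
Let $U'\Subset U$ be bounded open subsets of $\C^n$, let $u\colon U\to\C^n$ be Lipschitz with $|du|\leq\Lambda$, and let $0\leq\delta\leq1$. Suppose that for almost every $x$ there is a real linear map $Tv=Av+B\bar v$ with $|T-I-du(x)|\leq\delta$ and $N(T)\geq c|B|^2$. Then
$$
\|du\|_{L^2(U')}\leq C\left(\|u\|_{L^2(U)}+\delta\right),
$$
where $C$ depends only on $U,U',\Lambda$ and $c>0$.
\end{lemma}

\begin{proof}
Put $f=\id+u$. Up to a constant factor, $\det_{\mathbb R}(df)\,d\lambda$ is $f^*(dz^1\wedge\dots\wedge d\bar z^n)$, and $\det(\partial f)\,d\lambda$ is $f^*(dz^1\wedge\dots\wedge dz^n)\wedge d\bar z^1\wedge\dots\wedge d\bar z^n$. Expand both in $u$. In $N(I+du)$ the constant terms cancel, and so do the linear terms, because $\operatorname{tr}_{\mathbb R}du=2\operatorname{Re}\operatorname{tr}\partial u$. Thus $N(I+du)\,d\lambda$ is a sum of forms
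$$du^{i_1}\wedge\dots\wedge du^{i_r}\wedge\gamma,\qquad r\geq2,$$
where the $u^i$ are the real components of $u$ and $\gamma$ has constant coefficients. Choose $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ on $U'$. Stokes' theorem and the bound $|du|\leq\Lambda$ give
\begin{equation}\label{null}
\Big|\int\chi^2N(I+du)\,d\lambda\Big|\leq C\int\chi\,|u|\,|du|\,d\lambda .
\end{equation}
The polynomial $N$ vanishes to second order at $I$, so $|N(T)-N(I+du)|\leq C\delta(|du|+\delta)$. Since $|\dbar u|\leq|B|+C\delta$, we obtain
$$
|\dbar u|^2\leq C_1N(I+du)+C\delta(|du|+\delta)
$$
almost everywhere, with a constant $C_1>0$. Put $E=\|u\|_{L^2(U)}+\delta$. Multiplying by $\chi^2$ and using \eqref{null}, we get
$$\|\chi\dbar u\|_{L^2}^2\leq CE\|\chi\,du\|_{L^2}+CE^2.$$
By Plancherel's theorem, $\|d(\chi u)\|_{L^2}\leq C\|\dbar(\chi u)\|_{L^2}$. Hence
$$\|\chi\,du\|_{L^2}^2\leq CE\|\chi\,du\|_{L^2}+CE^2,$$
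and the lemma follows.
\end{proof}

We say that a $T^{1,0}X$-valued $(0,1)$-form $\mu=(\mu^a_{\bar b})$ is \emph{$g$-skew} if the tensor $\sum_j\mu^a_{\bar j}g^{b\bar j}$ is skew-symmetric in $a,b$ almost everywhere, that is, if $G\mu^t+\mu G^t=0$. Fix an auxiliary smooth Hermitian metric on $X$ to define norms. For a map $f$ uniformly close to the identity, define a small vector field $v_f$ by $f(x)=\exp_xv_f(x)$.

\begin{proposition}\label{linearize}
Let $g$ be a continuous Hermitian metric on a compact complex manifold $X$. Let $\varphi_j$ be smooth forms tending uniformly to $0$, and let $f_j\colon X\to(X,J_{\varphi_j})$ be uniformly bi-Lipschitz $g$-compatible maps tending uniformly to the identity. Suppose that
$$\varepsilon_j:=\|v_{f_j}\|_{L^2}+\|\varphi_j\|_{C^0}>0$$
and that $\varphi_j/\varepsilon_j\to\varphi$ uniformly. Then a subsequence of $v_{f_j}/\varepsilon_j$ converges in $L^2$ to a vector field $V$ of class $W^{1,2}$ such that $\dbar V+\varphi$ is $g$-skew and
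$$\|V\|_{L^2}+\|\varphi\|_{C^0}=1 .$$
\end{proposition}

\begin{proof}
Cover $X$ by finitely many coordinate balls $U'$, each relatively compact in a ball $U$ that is relatively compact in the same chart. For large $j$ we may write $f_j=\id+u_j$ on $U$, and then
\begin{equation}\label{uv}
u_j=v_{f_j}+O(|v_{f_j}|^2).
\end{equation}
The map $\Phi_j(y)v=v+\varphi_j(y)\bar v$ satisfies $\Phi_jJ_{\varphi_j}=J\Phi_j$. Put $T_j(x)=\Phi_j(f_j(x))\circ df_j(x)$. Its complex linear and anti-linear parts are
$$
A_j=\partial f_j+(\varphi_j\circ f_j)\,\overline{\dbar f_j},\qquad
B_j=\dbar u_j+(\varphi_j\circ f_j)\,\overline{\partial f_j}.
$$
By compatibility, $T_j^{-1}JT_j$ is $g$-orthogonal almost everywhere. For large $j$ the homeomorphism $f_j$ is homotopic to the identity, so it preserves the orientation and $\det_{\mathbb R}T_j>0$ almost everywhere. Thus Lemma \ref{linalg} applies to $T_j$ with a uniform $\Lambda$, and Lemma \ref{cacc} applies with $\delta=C\|\varphi_j\|_{C^0}$. It follows that $u_j/\varepsilon_j$ is bounded in $W^{1,2}(U')$.

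By Rellich's theorem we may assume that on each $U'$ this sequence converges strongly in $L^2$ and weakly in $W^{1,2}$. By \eqref{uv}, $(u_j-v_{f_j})/\varepsilon_j\to0$ in $L^2$. So the local limits form a global vector field $V$ of class $W^{1,2}$, and $v_{f_j}/\varepsilon_j\to V$ in $L^2$. The normalization follows from the definition of $\varepsilon_j$.

On $U'$ we have $A_j\to I$ strongly in $L^2$, and $B_j/\varepsilon_j\to\mu:=\dbar V+\varphi$ weakly in $L^2$. Divide the identity \eqref{isotropic} for $T_j$ by $\varepsilon_j$ and pass to the limit in the sense of distributions. This gives $G\mu^t+\mu G^t=0$.
\end{proof}

The next proposition rests on a weighted form of the Bochner--Yano integral formula (\cite{YB53}). The point is that the quantity integrated does not involve any metric, so that $g$ and the weight $\nu$ may be unrelated.

\begin{proposition}\label{vanish}
Let $g$ be a continuous Hermitian metric on a compact complex manifold $X$, and let $V$ be a vector field of class $W^{1,2}$.
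\begin{enumerate}
\item If $K_X$ is pseudoeffective and $\dbar V$ is $g$-skew, then $V$ is holomorphic.
\item If $K_X$ is ample, $\varphi\in\mathbb H$, and $\dbar V+\varphi$ is $g$-skew, then $\varphi=0$ and $V$ is holomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
We sum over repeated indices. The pointwise Hermitian form
$$q(\mu,\mu')=\mu^a_{\bar b}\,\overline{\mu'^{\,b}_{\bar a}}$$
does not depend on the holomorphic coordinates. Computing in a $g$-unitary frame, we find
\begin{equation}\label{neg}
q(\mu,\mu)=-|\mu|_g^2\quad\text{if $\mu$ is $g$-skew.}
\end{equation}

\noindent{\bf (1):} Let $\nu=e^\psi d\lambda$ be as in Section \ref{deform}. We claim that every $V$ of class $W^{1,2}$ satisfies
\begin{equation}\label{pos}
\int_Xq(\dbar V,\dbar V)\,\nu\geq0 .
\end{equation}
Since $\nu$ has bounded density, we may assume that $V$ is smooth. Let $Z$ be the global $(1,0)$-vector field with components $Z^a=\overline{V^b}\,\partial_{\bar b}V^a$. Consider the current of top degree
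$$
\Theta(\nu)=q(\dbar V,\dbar V)\,\nu-\mathcal L_Z\nu+\mathcal L_{\overline V}\mathcal L_V\nu ,
$$
where $\mathcal L_Z=d\circ\iota_Z$. Suppose first that $\psi$ is smooth in a chart. Then $\mathcal L_V\nu=(\dv V)\nu$, where $\dv V=\partial_aV^a+\psi_aV^a$. Direct differentiation gives
\begin{align*}
\dv Z&=q(\dbar V,\dbar V)+\overline V(\dv V)-\psi_{a\bar b}V^a\overline{V^b},\\
\mathcal L_{\overline V}\mathcal L_V\nu&=\big(\overline V(\dv V)+|\dv V|^2\big)\nu .
\end{align*}
Hence
$$\Theta(\nu)=\big(|\dv V|^2+\psi_{a\bar b}V^a\overline{V^b}\big)\nu\geq0 .$$
In general, $\psi$ is locally a decreasing limit of smooth plurisubharmonic functions $\psi_k$, and $e^{\psi_k}\to e^\psi$ in $L^1_{loc}$. As $\Theta$ is a linear differential operator with smooth coefficients, $\Theta(\nu)$ is a positive current on $X$. The last two terms of $\Theta(\nu)$ are exact, so pairing with the constant function $1$ proves \eqref{pos}.

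If $\dbar V$ is $g$-skew, then \eqref{neg} and \eqref{pos} give $\dbar V=0$ almost everywhere. So $V$ is holomorphic.

\medskip
\noindent{\bf (2):} We first recall why $\varphi$ is symmetric and divergence free; this is well known (see \cite{S86}). Let $\nabla$ be the Levi-Civita connection of $\omega$, and put
$$
\eta_{\bar b}=\nabla_a\varphi^a_{\bar b}=\partial_a\varphi^a_{\bar b}+\psi_a\varphi^a_{\bar b},\qquad
\sigma_{\bar a\bar b}=\omega_{c\bar a}\varphi^c_{\bar b}-\omega_{c\bar b}\varphi^c_{\bar a}.
$$
From $\dbar\varphi=0$ and $\psi_{c\bar a}=\omega_{c\bar a}$ we get $\sigma_{\bar a\bar b}=\nabla_{\bar a}\eta_{\bar b}-\nabla_{\bar b}\eta_{\bar a}$. From $\dbar^*\varphi=0$ we get $\nabla_a\sigma_{\bar a\bar b}=\eta_{\bar b}$ in an $\omega$-unitary frame. Integration by parts yields
$$
\int_X\sigma_{\bar a\bar b}\overline{\sigma_{\bar a\bar b}}\,\nu
=2\int_X\nabla_{\bar a}\eta_{\bar b}\,\overline{\sigma_{\bar a\bar b}}\,\nu
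=-2\int_X\eta_{\bar b}\overline{\eta_{\bar b}}\,\nu .
$$
So $\sigma=0$ and $\eta=0$.

Since $\sigma=0$, we have $q(\varphi,\varphi)=|\varphi|^2_\omega$. Since $\eta=0$, the vector field with components $\varphi^a_{\bar b}\overline{V^b}$ has divergence $q(\varphi,\dbar V)$, and therefore $\int_Xq(\varphi,\dbar V)\,\nu=0$. For $\mu=\dbar V+\varphi$, formulas \eqref{neg} and \eqref{pos} now give
$$
-\int_X|\mu|_g^2\,\nu=\int_Xq(\mu,\mu)\,\nu\geq\int_X|\varphi|_\omega^2\,\nu .
$$
Hence $\varphi=0$ and $\dbar V=0$.
\end{proof}

\section{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{finsler}]
The isometry group is compact in the uniform topology. So it is enough to show that the holomorphic isometries form an open subgroup. Suppose instead that non-holomorphic isometries $h_j$ converge to the identity.

We first normalize $h_j$. Let $\mathfrak a$ be the finite dimensional space of holomorphic vector fields, and let $\Pi$ be the $L^2$-orthogonal projection onto $\mathfrak a$. For $\zeta\in\mathfrak a$, let $e^\zeta\in\Aut(X)$ be the time one map of its real flow. On a small ball in $\mathfrak a$, the continuous maps
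$$\Psi_j(\zeta)=\Pi\,v_{e^\zeta\circ h_j}$$
converge uniformly to $\Pi\,v_{e^\zeta}=\zeta+O(|\zeta|^2)$. Thus, for each small $r>0$ and all large $j$, the map $\zeta\mapsto\zeta-\Psi_j(\zeta)$ sends the closed ball of radius $r$ into itself. By Brouwer's theorem there are $\zeta_j\to0$ with $\Psi_j(\zeta_j)=0$.

The maps $f_j=e^{\zeta_j}\circ h_j$ are uniformly bi-Lipschitz and $g_F$-compatible. They converge to the identity, and none of them equals the identity. Apply Proposition \ref{linearize} with $\varphi_j=0$. We obtain $V$ with $\|V\|_{L^2}=1$ and $\Pi V=0$ such that $\dbar V$ is $g_F$-skew. By Proposition \ref{vanish}(1), $V\in\mathfrak a$. Then $V=\Pi V=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By Theorem \ref{ample}, $K_X$ is pseudoeffective. Theorem \ref{finsler} with $F=k_X$ shows that the finite group $\Aut(X)$ has finite index in $\Isom(X)$.
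\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Put $X=X_0$ and let $g=g_{k_X}$. By Theorem \ref{ample}, $K_X$ is ample. Since the Kuranishi family is complete, it suffices for the first assertion to show that $X(s)$ is not isometric to $X$ for small $s\in S\setminus\{0\}$.

Suppose that $s_j\to0$, $s_j\neq0$, and that $h_j\colon X\to X(s_j)$ are isometries. By \eqref{cont}, the $h_j$ are bi-Lipschitz homeomorphisms of $(X,d^K_X)$ whose constants tend to $1$. After passing to a subsequence, they converge uniformly to some $h\in\Isom(X)$. The maps $f_j=h_j\circ h^{-1}\colon X\to X(s_j)$ are isometries, hence $g$-compatible, and they converge to the identity.

Let $\varphi_j=\varphi(s_j)$ and define $\varepsilon_j$ as in Proposition \ref{linearize}. By \eqref{kur}, we have $\varepsilon_j\geq c|s_j|>0$ and $\varphi_j/\varepsilon_j=s_j/\varepsilon_j+O(|s_j|)$. So a subsequence of $\varphi_j/\varepsilon_j$ converges uniformly to some $\varphi\in\mathbb H$. Proposition \ref{linearize} provides $V$ with $\|V\|_{L^2}+\|\varphi\|_{C^0}=1$ such that $\dbar V+\varphi$ is $g$-skew. By Proposition \ref{vanish}(2), $\varphi=0$ and $V$ is holomorphic. As $X$ is hyperbolic, $V=0$, a contradiction.

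For the second assertion, note that a hyperbolic manifold isometric to $X$ is compact, hence projective. By the existence of Hilbert schemes, all projective manifolds occur in countably many holomorphic families with quasi-projective bases. In each base, consider the set of parameters whose fiber is isometric to $X$. This set is second countable, and the biholomorphism class of the fiber is locally constant on it by the first assertion. So only countably many classes occur.
\end{proof}

For Theorem \ref{global} we need two lemmas. From now on each compact hyperbolic manifold $X$ carries the metric $g=g_{k_X}$, and we use the notation of Section \ref{middle}.

\begin{lemma}\label{criterion}
Let $f\colon X\to Y$ be a Kobayashi isometry between compact hyperbolic manifolds of dimension $n$. Let $\Omega$ and $\Omega'\neq0$ be holomorphic $n$-forms on $X$ and $Y$. If $f^*[\Omega']=[\Omega]$ in $H^n(X,\C)$, then $f$ is biholomorphic.
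\end{lemma}

\begin{proof}
Both $f^*\Omega'$ and $\Omega$ belong to $\mathcal H^+(X)\oplus\mathcal H^-(X)$. By \eqref{inj}, $f^*\Omega'=\Omega$ almost everywhere. At a point where a holomorphic $n$-form does not vanish, the $(1,0)$-covectors are exactly those whose wedge product with it is zero. Hence $df$ is complex linear almost everywhere. Since $f$ and $f^{-1}$ are Lipschitz, both are holomorphic.
\end{proof}

\begin{lemma}\label{component}
Let $X$ be a compact hyperbolic manifold with $p_g(X)>0$. Then $H:=H^0(X,K_X)$ is an irreducible component of $P^+(X)$.
\end{lemma}

\begin{proof}
Clearly $H\subset P^+(X)$. If $n=1$, then $H=\mathcal H^+(X)$. So let $n\geq2$.

We begin with two pointwise inequalities. Let $\alpha$ be a decomposable $n$-covector with $\tau\alpha=\alpha$ and $\alpha^{n,0}\neq0$. In a unitary coframe $e^1,\dots,e^n$ of type $(1,0)$ we can write
$$\alpha=a\,\theta^1\wedge\dots\wedge\theta^n,\qquad\theta^i=e^i+\sum_j\mu_{ij}\bar e^j .$$
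Since $\theta^i\wedge\alpha=0$, the vector $g$-dual to $\theta^i$ contracts $*\alpha$ to zero. As $*\alpha$ is a nonzero multiple of $\alpha$, we get $g^*(\theta^i,\theta^j)=0$. In other words, $(\mu_{ij})$ is skew-symmetric. The coefficients of $\alpha^{n-p,p}$ are $\pm a$ times the $p\times p$ minors of $(\mu_{ij})$, and the principal $2\times2$ minors are $\mu_{ij}^2$. Therefore
\begin{equation}\label{plucker}
|\alpha^{n-p,p}|\leq C\,\frac{|\alpha^{n-1,1}|^p}{|\alpha^{n,0}|^{p-1}},\qquad
|\alpha^{n-1,1}|^2\leq n^2|\alpha^{n,0}|\,|\alpha^{n-2,2}| .
\end{equation}

Suppose that $H$ is properly contained in an irreducible component of $P^+(X)$, and fix $\Omega\in H\setminus\{0\}$. Then there is a holomorphic disc
$$\alpha(t)=\Omega+t\alpha_1+t^2\alpha_2+\cdots\in P^+(X),\qquad\alpha_j\in\mathcal H^+(X),$$
that is not contained in $H$. Let $k$ be the first index with $\alpha_k\notin H$. Fix pointwise representatives for a basis of the finite dimensional space $\mathcal H^+(X)$. At almost every point, $\Omega\neq0$ and $\alpha(t)$ is decomposable for all $t$. At such a point $\alpha(t)^{n-1,1}=O(t^k)$, so $\alpha(t)^{n-p,p}=O(t^{pk})$ by the first inequality in \eqref{plucker}. Hence $\alpha_k$ has components of types $(n,0)$ and $(n-1,1)$ only.

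Let $\xi$ be obtained from $\alpha_k$ by subtracting its $Q$-orthogonal projection to $H$. Then $\xi$ is a nonzero element of $\mathcal H^+(X)$ with components of these two types only, and $\xi^{n-1,1}=\alpha_k^{n-1,1}$. Dividing the second inequality in \eqref{plucker} by $|t|^{2k}$ and letting $t\to0$, we obtain
\begin{equation}\label{small}
|\xi^{n-1,1}|\leq n\,|\Omega|^{1/2}|\alpha_{2k}|^{1/2}\quad\text{almost everywhere.}
\end{equation}
By construction and by type, $\xi$ is $Q$-orthogonal to $H^{n,0}(X)$ and to $H^{n-p,p}(X)$ for $p\geq2$. So its class lies in $H^{n-1,1}(X)$.

We show next that this class is primitive. By Theorem \ref{ample}, $K_X$ has a smooth Hermitian metric $\|\cdot\|$ whose curvature is a K\"ahler form $\omega$. Let $D$ be its Chern connection. For $0<\varepsilon\leq1$ put
$$
\omega_\varepsilon=\omega+i\partial\dbar\log(\|\Omega\|^2+\varepsilon)
=\frac{\varepsilon\, i\langle D\Omega,D\Omega\rangle}{(\|\Omega\|^2+\varepsilon)^2}
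+\frac{\varepsilon\,\omega}{\|\Omega\|^2+\varepsilon}.
$$
These forms are semipositive and cohomologous to $\omega$, so they are bounded in $L^1$. The formula also shows that $|\Omega|^2|\omega_\varepsilon|\leq C$, and that $\omega_\varepsilon\to0$ as $\varepsilon\to0$ wherever $\Omega\neq0$. The functions $\rho_\varepsilon=|\Omega|^{1/2}|\omega_\varepsilon|$ satisfy
$$\rho_\varepsilon^{4/3}=\big(|\Omega|^2|\omega_\varepsilon|\big)^{1/3}|\omega_\varepsilon|\leq C|\omega_\varepsilon| .$$
They are thus bounded in $L^{4/3}$ and tend to $0$ almost everywhere, so they tend to $0$ weakly in $L^{4/3}$.

Let $\beta$ be a holomorphic $(n-2)$-form. It is closed because $X$ is K\"ahler. By \eqref{small},
$$
\Big|\int_X\xi\wedge\omega\wedge\bar\beta\Big|
=\Big|\int_X\xi^{n-1,1}\wedge\omega_\varepsilon\wedge\bar\beta\Big|
\leq C\int_X|\alpha_{2k}|^{1/2}\rho_\varepsilon\vol_g .
$$
The right hand side tends to $0$, since $|\alpha_{2k}|^{1/2}\in L^4$. Hence $[\xi]$ is $Q$-orthogonal to the second summand of the Lefschetz decomposition
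$$H^{n-1,1}(X)=H^{n-1,1}_{\rm prim}(X)\oplus[\omega]\wedge H^{n-2,0}(X).$$
By the Hodge--Riemann relations, the two summands are $Q$-orthogonal, $Q$ is definite on each, and $Q$ is negative on the first. Therefore $[\xi]$ is primitive and $Q(\xi,\xi)\leq0$. This contradicts $Q(\xi,\xi)=\|\xi\|_{L^2}^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The last assertion follows from Lemma \ref{criterion}.

The sum in the theorem counts the isometries $f\colon X\to Y$ with $p_g(Y)>0$, where $f$ and $f'\colon X\to Y'$ are identified if $f'\circ f^{-1}$ is biholomorphic. By Lemma \ref{component} applied to $Y$, the nonzero space $f^*H^0(Y,K_Y)$ is an irreducible component of $P^+(X)$ or of $P^-(X)$. If $f$ and $f'$ give the same component, then $f'\circ f^{-1}$ is biholomorphic by Lemma \ref{criterion}. So the sum is at most the total number of irreducible components of the projectivizations of $P^+(X)$ and $P^-(X)$.

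A subset of $\mathbb P^{m-1}$ defined by quadrics has at most $2^{m-1}$ irreducible components. Indeed, give an irreducible variety $Z$ the weight $2^{\dim Z}\deg Z$. By B\'ezout's theorem, the components of the intersection of $Z$ with a quadric have total weight at most that of $Z$. Starting from $\mathbb P^{m-1}$, which has weight $2^{m-1}$, and imposing a finite set of defining quadrics one at a time, we get the claim.

Let $m_\pm=\dim\mathcal H^\pm(X)$. By \eqref{inj}, $m_++m_-\leq b_n(X)$. The sum is therefore at most $2^{m_+-1}+2^{m_--1}$, where a term is omitted if the corresponding dimension is zero. This is at most $2^{\,b_n(X)-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ci}]
The canonical bundle of a hyperbolic smooth complete intersection is $\mathcal O(m)$ for some integer $m$, and it is ample. So $m\geq1$, the canonical bundle is very ample, and $p_g>0$. The first assertion now follows from Theorem \ref{global}. An isometry acting trivially on $H^n(X,\C)$ is holomorphic by Lemma \ref{criterion} and fixes every holomorphic $n$-form. Since the canonical map is an embedding, the isometry is the identity.
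\end{proof}

\end{document}
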